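\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbf{P}}}
\newcommand{\OP}{O_{\mathbf{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\bnorm}[2]{\bigg\lVert#1\bigg\rVert_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
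\renewcommand{\theassumption}{\Alph{assumption}}

\begin{document}

\title[An elementary proof of uniform limit theorems]{Complex Sampling Designs: An Elementary Proof of the Uniform Limit Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Wellner stated Glivenko-Cantelli and Donsker theorems for the Horvitz-Thompson empirical process under general sampling designs. Popov recently showed that these statements need a further hypothesis. He proved them for conditionally subgaussian designs, using Talagrand's subgaussian comparison theorem and the Bednorz-Lata{\l}a theorem. We give a short proof that quotes neither result. Apart from textbook facts on the ordinary empirical process, it uses Jensen's inequality and two telescoping sums. We also cover arbitrarily dependent weights that are independent of the outcomes, and we give a necessary and sufficient condition for each conclusion under the original hypotheses.
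\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Many estimators for survey data are functionals of an empirical measure in which each sampled unit is weighted by the inverse of its inclusion probability. Their large sample theory rests on uniform limit theorems for the associated Horvitz-Thompson empirical process. The obstacle to such theorems is that the weights depend on one another and, through auxiliary variables, on the outcomes. Earlier work falls into three groups.

\begin{enumerate}
\item Several papers treat particular designs or function classes: stratified sampling in \cite{BW07}, distribution functions in \cite{BLR17}, and Poisson and rejective sampling under an entropy condition in \cite{BCC17}. Pasquazzi \cite{Pas19} handles general Donsker classes under Poisson sampling by symmetrization and contraction.

\item Han and Wellner \cite{HW21} proposed a general principle. Their main result, Theorem 3.2 there, asserts that over a Donsker class, finite-dimensional convergence of the Horvitz-Thompson process implies weak convergence. The design is only required to have inclusion probabilities bounded below and total weight $N+\OP(\sqrt N)$. The proof sorts the weights, sums by parts, and applies a L\'evy-type maximal inequality.

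\item Popov \cite{Pop26} observed that the sorting step needs the weights to be independent of the outcomes, whereas only conditional independence is assumed, and he gave counterexamples to the theorems as printed. He restored them for conditionally subgaussian designs. His proof splits the process into three terms. The hardest term is bounded by combining subgaussian comparison, a consequence of the majorizing measure theorem \cite{Tal87}, with the Bernoulli theorem of Bednorz and Lata{\l}a \cite{BL14}.
\end{enumerate}

The corrected theorem thus depends on two deep results about suprema of random processes.

\begin{question}
Is there an elementary proof of the uniform limit theorems of \cite{HW21} in the generality in which they are true?
\end{question}

We give such a proof. The printed statements are false (see Example \ref{ex:counter}), so we must say exactly what is proved. Theorems \ref{thm:GC} and \ref{thm:Donsker} establish the conclusions of \cite[Theorems 3.1 and 3.2]{HW21}
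\begin{enumerate}[(i)]
\item for conditionally subgaussian designs, which is the setting of \cite{Pop26};
\item for weights independent of the outcomes, which is the setting in which the argument of \cite{HW21} is valid;
\item for every design allowed in \cite{HW21}, under a condition that is also necessary.
\end{enumerate}
No restriction is placed on the complexity of the Donsker class.

The substance is in (i), where there are two simplifications. First, we condition on the entire population and compare the weights with \emph{Gaussian} multipliers. These are harmless for an i.i.d.\ sample, so the Bernoulli theorem and the three-term splitting are not needed. Second, we prove the comparison directly, in under a page and with constant $20$ (Proposition \ref{prop:compare}). We observe the maximizing index through Gaussian noise at a geometric sequence of signal strengths and estimate it by least squares. A single weighted sum of the squared errors bounds the subgaussian supremum from above and the Gaussian supremum from below. Parts (ii) and (iii) follow from two applications of Jensen's inequality.

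Several of the ideas are borrowed. The comparison inequality itself, with an unspecified constant, is Talagrand's. Bounding the Gaussian width from below by the accumulated risk of least squares is the idea of Zadik's Bayesian proof of the majorizing measure theorem \cite{Zad26}; an earlier information-theoretic approach is due to Liu \cite{Liu25}. (These two preprints are cited from memory, and nothing in them is used without proof.) The upper bound is a form of chaining with mutual information \cite{RZ16,AAV18}, in which the information is bounded by cumulative prediction error as in \cite{YB99}. The decomposition behind (iii) appears in \cite{Pop26}. Our contribution is the reduction just described, and an arrangement of these ideas that needs no majorizing measures, rate-distortion functions or information identities.

Section \ref{sec:designs} describes the designs, and Section \ref{sec:theory} states the theorems. They are proved in Section \ref{sec:proofs} from three inequalities, whose proofs make up Section \ref{sec:ancillary}.

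\subsection{Notation}

As in \cite{HW21}, all function classes are countable. We write $\norm{H}{\cF}\equiv\sup_{f\in\cF}|H(f)|$, and $\rightsquigarrow$ denotes weak convergence in the sense of \cite{vdVW96}. The Euclidean norm and inner product are $|\cdot|$ and $\ip{\cdot}{\cdot}$. The vector $g=(g_1,\ldots,g_N)$ is standard normal and independent of everything else.

\section{Sampling designs}\label{sec:designs}

\subsection{Setup}

The population consists of i.i.d.\ pairs $(Y_i,Z_i)$, $1\le i\le N$. The outcomes $Y^{(N)}\equiv(Y_1,\ldots,Y_N)$ have common law $P$, and $Z^{(N)}\equiv(Z_1,\ldots,Z_N)$ is auxiliary. The selection variables $\xi_1,\ldots,\xi_N\in[0,1]$ may change with $N$, and are conditionally independent of $Y^{(N)}$ given $Z^{(N)}$. Put
\[
\pi_i\equiv\E[\xi_i\mid Z^{(N)}]>0,\qquad w_i\equiv\frac{\xi_i}{\pi_i},\qquad \eta_i\equiv w_i-1,\qquad \zeta_N\equiv\frac1{\sqrt N}\sum_{i=1}^N\eta_i .
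\]
The Horvitz-Thompson empirical measure and process are
\[
\Prob_N^\pi(f)\equiv\frac1N\sum_{i=1}^N w_if(Y_i),\qquad \G_N^\pi\equiv\sqrt N(\Prob_N^\pi-P).
\]
Taking all $w_i=1$ gives the ordinary $\Prob_N$ and $\G_N$. With $\mu_f(z)\equiv\E[f(Y_1)\mid Z_1=z]$, we define the \emph{design process}
\[
\D_N(f)\equiv\frac1{\sqrt N}\sum_{i=1}^N\eta_i\,\mu_f(Z_i).
\]

\begin{assumption}
We refer to the following conditions, in which $\pi_0$ and $\sigma$ are positive constants not depending on $N$.
\begin{itemize}
\item[] (A1) $\min_i\pi_i\ge\pi_0$.
\item[] (A2-LLN) $\zeta_N=\oP(\sqrt N)$.
\item[] (A2-CLT) $\zeta_N=\OP(1)$.
\item[] (A3-IND) $(w_1,\ldots,w_N)$ is independent of $Y^{(N)}$.
\item[] (A3-SG) $\E[e^{\ip{\eta}{v}}\mid Z^{(N)}]\le e^{\sigma^2|v|^2/2}$ a.s., for each $v\in\R^N$.
\end{itemize}
\end{assumption}

Conditions (A1) and (A2) are those of \cite{HW21}, and (A3-SG) is Assumption 2 of \cite{Pop26}. Taking $v=\pm N^{-1/2}(1,\ldots,1)$ shows that (A3-SG) implies both forms of (A2).

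\subsection{Examples of sampling designs}

The first three examples cover the designs listed in \cite{HW21}, with arbitrary dependence between $Y_i$ and $Z_i$. In them we assume (A1) and argue conditionally on $Z^{(N)}$. Popov verifies (A3-SG) by negative association; we give direct arguments. The examples are not used in the proofs of the theorems.

\begin{example}[Bernoulli sampling]
The $w_i$ are independent and lie in $[0,1/\pi_0]$. Hoeffding's lemma gives (A3-SG) with $\sigma=1/(2\pi_0)$.
\end{example}

\begin{example}[Rejective and high entropy sampling]\label{ex:rejective}
In rejective sampling, a set $s$ of prescribed size is drawn with probability proportional to $\prod_{i\in s}\theta_i$, where $\theta_i>0$. Equal $\theta_i$ give sampling without replacement. We adapt the usual swapping argument. Draw an independent copy $s'$, with centered weights $\eta'$, and match $s\setminus s'$ to $s'\setminus s$ by a uniformly random bijection. Exchanging the two members of a matched pair between $s$ and $s'$ does not change the probability of the configuration. Given $s\cap s'$ and the unordered pairs $\{i,j\}$, the orientations of the pairs are therefore independent and fair. By Jensen's inequality and $\cosh x\le e^{x^2/2}$,
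\[
\E e^{\ip{\eta}{v}}\le\E e^{\ip{\eta-\eta'}{v}}=\E\prod_{\{i,j\}}\cosh\Big(\frac{v_i}{\pi_i}-\frac{v_j}{\pi_j}\Big)\le e^{|v|^2/\pi_0^2}.
\]
So (A3-SG) holds with $\sigma^2=2/\pi_0^2$.

A high entropy design is one whose Kullback-Leibler divergence from the rejective design with the same $\pi_i$ tends to zero. By Pinsker's inequality, the total variation distance between the two laws of $(Y^{(N)},Z^{(N)},\xi)$ tends to zero. The limit theorems below therefore carry over to such designs.
\end{example}

\begin{example}[Stratified sampling, with or without overlap]
Sample independently and without replacement from sources determined by $Z^{(N)}$, with sampling fractions at least $c>0$. Let $\eta^{(\ell)}$ be the centered weights of source $\ell$, extended by zero. Then $\eta_i=\sum_\ell\rho_i^{(\ell)}\eta_i^{(\ell)}$, where the shares $\rho_i^{(\ell)}\ge0$ of unit $i$ sum to one over the sources containing it. Multiply the bounds of Example \ref{ex:rejective} and use $\sum_\ell(\rho_i^{(\ell)})^2\le1$. This gives (A3-SG) with $\sigma^2=2/c^2$, for any number of sources.
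\end{example}

\begin{example}[Systematic sampling]
Let a fair coin choose between the odd and the even labels. Then (A1), (A2-CLT) and (A3-IND) hold. However $|\sum_i(-1)^i\eta_i|=N$, so (A3-SG) fails.
\end{example}

\begin{example}[(A1) and (A2) do not suffice]\label{ex:counter}
This is a variant of \cite[Appendix B]{Pop26}. Let $Y_i=Z_i$ be uniform on $[0,1]$, and let $\cF$ consist of the functions $f_t\equiv\one_{[0,t]}$ with $t\in[0,1]$ rational. Put $m=\lfloor N^{3/4}\rfloor$, $N\ge16$. A fair coin selects either the $m$ units with smallest $Z_i$ or the next $m$. The remaining $N-2m$ units are always selected. Then $\pi_i\ge1/2$ and $\zeta_N=0$.

For fixed $t$ we have $\G_N^\pi(f_t)=\G_N(f_t)$ with probability tending to one, so the finite-dimensional limit is the Brownian bridge. But for $t$ between the $m$th and $(m+1)$st order statistics,
\[
|\G_N^\pi(f_t)-\G_N(f_t)|=m/\sqrt N\to\infty .
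\]
Thus $\G_N^\pi$ does not converge in $\ell^\infty(\cF)$. The choice $m=\lfloor N/2\rfloor$ defeats the Glivenko-Cantelli theorem in the same way.
\end{example}

\section{Theory}\label{sec:theory}

We assume throughout that $\norm{P}{\cF}<\infty$. Remark \ref{rem:means} explains why this loses nothing. The first theorem assumes an integrable envelope, as does the journal version of \cite[Theorem 3.1]{HW21}.

\begin{theorem}[Glivenko-Cantelli Theorem]\label{thm:GC}
Let $\cF$ have a $P$-integrable envelope and satisfy $\norm{\Prob_N-P}{\cF}=\oP(1)$. Then
\[
\norm{\Prob_N^\pi-P}{\cF}=\oP(1)
\]
in each of the following cases:
\begin{enumerate}[\rm(i)]
\item (A3-SG) holds;
\item (A1), (A2-LLN) and (A3-IND) hold;
\item (A1) holds and $\norm{\D_N}{\cF}=\oP(\sqrt N)$.
\end{enumerate}
Under (A1), the condition on $\D_N$ is also necessary.
\end{theorem}

The main theorem is the following.

\begin{theorem}[Donsker Theorem]\label{thm:Donsker}
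Assume that
\begin{enumerate}
\item[(D1)] the finite-dimensional laws of $\G_N^\pi$ converge to those of a process $\G^\pi$;
\item[(D2)] $\cF$ is $P$-Donsker.
\end{enumerate}
Then $\G^\pi$ has a tight version and
\[
\G_N^\pi\rightsquigarrow\G^\pi\quad\text{in }\ell^\infty(\cF)
\]
in each of the following cases:
\begin{enumerate}[\rm(i)]
\item (A3-SG) holds;
\item (A1), (A2-CLT) and (A3-IND) hold;
\item (A1) holds and $\D_N$ is asymptotically tight in $\ell^\infty(\cF)$.
\end{enumerate}
Under (A1), the condition on $\D_N$ is also necessary.
\end{theorem}

Case (iii) identifies what is missing from the printed hypotheses: (A2-CLT) controls $\D_N$ at the constant function only, and control over $\cF$ is needed. Cases (i) and (ii) are the criteria that can be checked from the design.

\begin{remark}\label{rem:means}
Suppose that $\cF$ is Donsker and $\norm{P}{\cF}=\infty$. By (\ref{eq:dec1}) below, $\G_N^\pi$ is unbounded on the event $\{\zeta_N\ne0\}$. So it takes values in $\ell^\infty(\cF)$ only if $\zeta_N=0$ a.s. In that case, replacing each $f$ by $f-Pf$ changes neither $\G_N^\pi$ nor $\D_N$, and Theorem \ref{thm:Donsker} applies to the centered class.
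\end{remark}

\begin{remark}
Proposition 2 of \cite{Pop26} is a finite-sample moment bound under (A1) and (A3-SG), with the ordinary empirical process on the right side. We do not reprove it. Our finite-sample bound (\ref{eq:finite}) has Gaussian multipliers on the right side, and this is enough for both theorems.
\end{remark}

\section{Proofs for Section \ref{sec:theory}}\label{sec:proofs}

Let $S_N(f)\equiv\sum_{i=1}^N(f(Y_i)-Pf)$, let $\rho_P^2(f,f')\equiv\mathrm{Var}_P(f-f')$, and let $\cF_\delta\equiv\{f-f':f,f'\in\cF,\ \rho_P(f,f')<\delta\}$. We quote two standard facts, on which \cite{HW21} also relies.

\begin{enumerate}
\item[(E1)] If $\cF$ is $P$-Donsker, then $(\cF,\rho_P)$ is totally bounded, $\E\norm{S_1}{\cF}<\infty$, and
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\E\norm{\G_N}{\cF_\delta}=0 .
\]
See \cite[Lemmas 2.3.9 and 2.3.11, Corollary 2.3.12]{vdVW96}.

\item[(E2)] A sequence $H_N$ in $\ell^\infty(\cF)$ converges weakly to a tight limit if and only if it is asymptotically tight and its finite-dimensional laws converge. It is asymptotically tight if $H_N(f)=\OP(1)$ for each $f$, and it is asymptotically uniformly equicontinuous in probability for a semimetric that makes $\cF$ totally bounded. See \cite[Theorems 1.5.4 and 1.5.7]{vdVW96}.
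\end{enumerate}
Since a sum of two compact sets is compact, sums and differences of asymptotically tight sequences are asymptotically tight.

Define
\begin{align*}
A_N(f)&\equiv\sum_{i=1}^N\eta_i\big(f(Y_i)-Pf\big),\\
B_N(f)&\equiv\sum_{i=1}^Nw_i\big(f(Y_i)-\mu_f(Z_i)\big)+\sum_{i=1}^N\big(\mu_f(Z_i)-Pf\big).
\end{align*}
Both are linear in $f$, and
\begin{align}
\G_N^\pi&=\G_N+N^{-1/2}A_N+\zeta_NP,\label{eq:dec1}\\
\G_N^\pi&=N^{-1/2}B_N+\D_N.\label{eq:dec2}
\end{align}
We use (\ref{eq:dec1}) in case (i), and (\ref{eq:dec2}) in the other cases.

\begin{lemma}\label{lem:main}
Let $\cG$ be a countable class of $P$-integrable functions with $\E\norm{S_1}{\cG}<\infty$.
\begin{enumerate}[\rm(a)]
\item Under (A3-SG), for $\gamma\in\{1/2,1\}$,
\[
\limsup_N N^{-\gamma}\E\norm{A_N}{\cG}\le60\,\sigma\limsup_NN^{-\gamma}\E\norm{S_N}{\cG}.
\]
\item Under (A1), $\E\norm{B_N}{\cG}\le(1+2/\pi_0)\,\E\norm{S_N}{\cG}$.
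\end{enumerate}
\end{lemma}

\begin{proof}
(a) By conditional independence, the law of $\eta$ given $(Y^{(N)},Z^{(N)})$ is its law given $Z^{(N)}$. Almost surely, this law satisfies the bound in (A3-SG) for all rational $v$, and hence for all $v$ by Fatou's lemma. Apply Proposition \ref{prop:compare} conditionally to $\eta/\sigma$ and the set of vectors $\pm(f(Y_i)-Pf)_{i\le N}$, with $f$ in a finite subclass of $\cG$. Taking expectations and letting the subclass increase to $\cG$ gives
\begin{equation}\label{eq:finite}
\E\norm{A_N}{\cG}\le20\,\sigma\,\E\bnorm{\sum_{i=1}^Ng_i\big(f(Y_i)-Pf\big)}{\cG}.
\end{equation}
Now apply Lemma \ref{lem:gauss}.

(b) The second sum in $B_N$ is $M_N\equiv\E[S_N\mid Z^{(N)}]$, so $\E\norm{M_N}{\cG}\le\E\norm{S_N}{\cG}$. By Lemma \ref{lem:thin}, the first sum has expected norm at most $\pi_0^{-1}\E\norm{S_N-M_N}{\cG}\le2\pi_0^{-1}\E\norm{S_N}{\cG}$.
\end{proof}

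\begin{proof}[Proof of Theorem \ref{thm:Donsker}]
By (D1) and (E2), the conclusion is equivalent to asymptotic tightness of $\G_N^\pi$.

Let $H_N\equiv N^{-1/2}A_N$ under (A3-SG), or $H_N\equiv N^{-1/2}B_N$ under (A1). By (E1) and Lemma \ref{lem:main}, $H_N$ has bounded paths a.s., and
\[
\limsup_N\E\norm{H_N}{\cG}\le C\limsup_N\E\norm{\G_N}{\cG}
\]
for $\cG=\{f\}$ and for $\cG=\cF_\delta$, with $C$ depending only on $\sigma$ or $\pi_0$. The first choice gives $H_N(f)=\OP(1)$. The second, with (E1) and Markov's inequality, gives asymptotic equicontinuity for $\rho_P$. By (E2), $H_N$ is asymptotically tight.

In case (i), all three terms of (\ref{eq:dec1}) are asymptotically tight, the last being an $\OP(1)$ multiple of a fixed element of $\ell^\infty(\cF)$.

Under (A1), (\ref{eq:dec2}) shows that $\G_N^\pi$ is asymptotically tight if and only if $\D_N$ is. This proves (iii) and its converse.

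That argument used only that $0\le w_i\le1/\pi_0$ and that the weights are conditionally independent of $Y^{(N)}$ given $Z^{(N)}$. In case (ii), both properties persist if we keep the weights and replace each $Z_i$ by a constant. Then $\mu_f=Pf$ and $\D_N=\zeta_NP$, which is asymptotically tight by (A2-CLT).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GC}]
Let $F$ be the envelope. The variables $\norm{\Prob_N-P}{\cF}\le\Prob_NF+PF$ are uniformly integrable, so $\E\norm{S_N}{\cF}=o(N)$. Lemma \ref{lem:main} gives $\E\norm{A_N}{\cF}=o(N)$ under (A3-SG), and $\E\norm{B_N}{\cF}=o(N)$ under (A1). Dividing (\ref{eq:dec1}) by $\sqrt N$ proves (i). Dividing (\ref{eq:dec2}) by $\sqrt N$ proves (iii) and its converse. Case (ii) follows by taking the $Z_i$ constant, as above.
\end{proof}

\section{Ancillary results}\label{sec:ancillary}

We begin with the subgaussian comparison inequality.

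\begin{proposition}\label{prop:compare}
Let $\eta$ be a random vector in $\R^N$ with $\E e^{\ip{\eta}{v}}\le e^{|v|^2/2}$ for all $v\in\R^N$. For every finite nonempty $T\subset\R^N$,
\[
\E\max_{t\in T}\ip{\eta}{t}\le20\,\E\max_{t\in T}\ip{g}{t}.
\]
\end{proposition}

\begin{proof}
The hypothesis gives $\E\eta=0$ and $\E|\eta|^2<\infty$. Break all ties by a fixed ordering of $T$. Let $\tau=\tau(\eta)$ maximize $\ip{\eta}{\cdot}$ over $T$, and put $m\equiv\E\max_{t\in T}\ip{g}{t}$.

Fix $\lambda_0>0$ and $u_0\in T$. Let $\lambda_k\equiv2^k\lambda_0$, and let $g^1,g^2,\ldots$ be independent copies of $g$, independent of $\eta$. For $k\ge1$ define
\[
W_k\equiv\lambda_k\tau+g^k,\qquad u_k=u_k(W_k)\equiv\operatorname*{arg\,min}_{u\in T}|W_k-\lambda_ku| .
\]
Put $d_k\equiv\E|u_k-\tau|^2$ for $k\ge0$, and $\Delta\equiv\sum_{k\ge0}\lambda_kd_k$.

\smallskip
\emph{Step 1: $\Delta\le4m+\lambda_0\operatorname{diam}(T)^2$.} For $\lambda>0$ let
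\[
\Psi(\lambda)\equiv\E\max_{u\in T}\Big\{\ip{g}{u-\tau}-\frac\lambda2|u-\tau|^2\Big\}.
\]
Taking $u=\tau$ gives $\Psi\ge0$, and $\E\ip{g}{\tau}=0$ gives $\Psi\le m$. Since
\[
|W_k-\lambda_ku|^2=|g^k|^2-2\lambda_k\Big\{\ip{g^k}{u-\tau}-\frac{\lambda_k}2|u-\tau|^2\Big\},
\]
the point $u_k$ attains the maximum defining $\Psi(\lambda_k)$ when $g=g^k$. Using the same point in $\Psi(\lambda_{k-1})$ gives
\[
\Psi(\lambda_{k-1})\ge\Psi(\lambda_k)+\frac{\lambda_k-\lambda_{k-1}}2\,d_k=\Psi(\lambda_k)+\frac{\lambda_kd_k}4 .
\]
Summing yields $\sum_{k\ge1}\lambda_kd_k\le4m$, and $d_0\le\operatorname{diam}(T)^2$.

\smallskip
\emph{Step 2: every bounded measurable $v=v(W_1,\ldots,W_k)\in\R^N$ satisfies}
\begin{equation}\label{eq:change}
\E\ip{\eta}{v}\le\frac12\E|v|^2+\frac12\sum_{j=1}^k\lambda_j^2d_{j-1}.
\end{equation}
Let $\varphi$ be the density of $g$. Given $\eta$, the vector $W\equiv(W_1,\ldots,W_k)$ has density $p_\eta(x)\equiv\prod_{j=1}^k\varphi(x_j-\lambda_j\tau)$. Replace $\tau$ in each factor by the preceding estimate:
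\[
q(x)\equiv\prod_{j=1}^k\varphi\big(x_j-\lambda_ju_{j-1}(x_{j-1})\big),
\]
where $u_0$ is constant. Integrating out $x_k,\ldots,x_1$ in turn shows that $q$ is a probability density, and $q$ does not involve $\eta$. Hence, with $L\equiv q(W)/p_\eta(W)$,
\[
\E\Big[L\,e^{\ip{\eta}{v}-|v|^2/2}\Big]=\int q(x)\,\E e^{\ip{\eta}{v(x)}-|v(x)|^2/2}\,\mathrm{d}x\le1 .
\]
Jensen's inequality gives $\E\ip{\eta}{v}\le\frac12\E|v|^2-\E\log L$. Finally,
\[
-\log L=\sum_{j=1}^k\Big\{\lambda_j\ip{g^j}{\tau-u_{j-1}}+\frac{\lambda_j^2}2|\tau-u_{j-1}|^2\Big\},
\]
and $g^j$ is centered and independent of $(\tau,u_{j-1})$. This proves (\ref{eq:change}).

\smallskip
\emph{Step 3: $\E\ip{\eta}{\tau}\le5\Delta$.} Take $v=\lambda_k(u_k-u_{k-1})$ in (\ref{eq:change}). Since $\E|u_k-u_{k-1}|^2\le2(d_k+d_{k-1})$,
\[
\E\ip{\eta}{u_k-u_{k-1}}\le\lambda_kd_k+\lambda_kd_{k-1}+\frac1{2\lambda_k}\sum_{j=1}^k\lambda_j^2d_{j-1}.
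\]
Sum over $1\le k\le K$. As $\lambda_k=2\lambda_{k-1}$ and $\sum_{k\ge j}\lambda_k^{-1}=2/\lambda_j$, the three terms contribute at most $\Delta$, $2\Delta$ and $2\Delta$. Since $\E\ip{\eta}{u_0}=0$, we get $\E\ip{\eta}{u_K}\le5\Delta$. Step 1 implies $d_K\to0$, so $\E\ip{\eta}{u_K}\to\E\ip{\eta}{\tau}$ by the Cauchy-Schwarz inequality.

\smallskip
Combine Steps 1 and 3, and let $\lambda_0\downarrow0$.
\end{proof}

The next lemma is the classical multiplier argument; see \cite{GZ84}, \cite[Lemma 2.9.1]{vdVW96} and \cite{HW19}. We include its proof.

\begin{lemma}\label{lem:gauss}
For $\cG$ as in Lemma \ref{lem:main} and $\gamma\in\{1/2,1\}$,
\[
\limsup_NN^{-\gamma}\,\E\bnorm{\sum_{i=1}^Ng_i\big(f(Y_i)-Pf\big)}{\cG}\le3\limsup_NN^{-\gamma}\,\E\norm{S_N}{\cG}.
\]
\end{lemma}

\begin{proof}
Let $a_k\equiv\E\norm{S_k}{\cG}<\infty$, with $a_0=0$, and take any finite $b>\limsup_kk^{-\gamma}a_k$. There is a constant $c\ge0$ such that $a_k\le c\one_{k\ge1}+bk^\gamma$ for all $k\ge0$. Write $g_i=\int_0^\infty(\one_{g_i>x}-\one_{g_i<-x})\,\mathrm{d}x$ and $K(x)\equiv\#\{i\le N:g_i>x\}$. The $Y_i$ are i.i.d.\ and independent of $g$, and $g$ is symmetric. The triangle inequality and concavity of $k\mapsto k^\gamma$ therefore give
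\begin{align*}
\E\bnorm{\sum_{i=1}^Ng_i\big(f(Y_i)-Pf\big)}{\cG}&\le2\int_0^\infty\E a_{K(x)}\,\mathrm{d}x\\
&\le2c\,\E\max_{i\le N}|g_i|+2bN^\gamma\int_0^\infty\Prob(g_1>x)^\gamma\,\mathrm{d}x .
\end{align*}
Here $\E\max_i|g_i|\le(N\E g_1^4)^{1/4}=o(N^\gamma)$. Since $\Prob(g_1>x)\le\frac12e^{-x^2/2}$, the last integral is at most $\sqrt{\pi/2}<3/2$.
\end{proof}

The last lemma is needed only for cases (ii) and (iii). It is a conditional form of the classical contraction principle, proved in \cite[Appendix C]{Pop26} by sorting and summation by parts. Random thinning replaces those steps.

\begin{lemma}\label{lem:thin}
Let $\cG$ be as in Lemma \ref{lem:main}, and let $R_i(f)\equiv f(Y_i)-\mu_f(Z_i)$. Suppose that $w\in[0,b]^N$, $b>0$, is conditionally independent of $Y^{(N)}$ given $Z^{(N)}$. Then
\[
\E\bnorm{\sum_{i=1}^Nw_iR_i}{\cG}\le b\,\E\bnorm{\sum_{i=1}^NR_i}{\cG}.
\]
\end{lemma}

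\begin{proof}
Let $U_1,\ldots,U_N$ be i.i.d.\ uniform on $[0,1]$ and independent of everything else, and let $J\equiv\{i:U_i\le w_i/b\}$. Given $(Z^{(N)},J)$, the $R_i$ are independent and centered. Hence, at each $f\in\cG$,
\begin{align*}
\sum_{i=1}^Nw_iR_i&=b\,\E\Big[\sum_{i\in J}R_i\,\Big|\,Y^{(N)},Z^{(N)},w\Big],\\
\sum_{i\in J}R_i&=\E\Big[\sum_{i=1}^NR_i\,\Big|\,Z^{(N)},J,(Y_i)_{i\in J}\Big].
\end{align*}
By Jensen's inequality, neither conditional expectation increases $\E\norm{\cdot}{\cG}$.
\end{proof}

\begin{thebibliography}{vdVW96}

\bibitem[AAV18]{AAV18} A.~R. Asadi, E.~Abbe and S.~Verd\'u, \emph{Chaining mutual information and tightening generalization bounds}, Advances in Neural Information Processing Systems \textbf{31} (2018).

\bibitem[BCC17]{BCC17} P.~Bertail, E.~Chautru and S.~Cl\'emen\c{c}on, \emph{Empirical processes in survey sampling with (conditional) Poisson designs}, Scand. J. Stat. \textbf{44} (2017), 97--111.

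\bibitem[BL14]{BL14} W.~Bednorz and R.~Lata{\l}a, \emph{On the boundedness of Bernoulli processes}, Ann. of Math. \textbf{180} (2014), 1167--1203.

\bibitem[BLR17]{BLR17} H.~Boistard, H.~P. Lopuha\"a and A.~Ruiz-Gazen, \emph{Functional central limit theorems for single-stage sampling designs}, Ann. Statist. \textbf{45} (2017), 1728--1758.

\bibitem[BW07]{BW07} N.~E. Breslow and J.~A. Wellner, \emph{Weighted likelihood for semiparametric models and two-phase stratified samples, with application to Cox regression}, Scand. J. Stat. \textbf{34} (2007), 86--102.

\bibitem[GZ84]{GZ84} E.~Gin\'e and J.~Zinn, \emph{Some limit theorems for empirical processes}, Ann. Probab. \textbf{12} (1984), 929--989.

\bibitem[HW19]{HW19} Q.~Han and J.~A. Wellner, \emph{Convergence rates of least squares regression estimators with heavy-tailed errors}, Ann. Statist. \textbf{47} (2019), 2286--2319.

\bibitem[HW21]{HW21} Q.~Han and J.~A. Wellner, \emph{Complex sampling designs: uniform limit theorems and applications}, Ann. Statist. \textbf{49} (2021), 459--485; arXiv:1905.12824.

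\bibitem[Liu25]{Liu25} J.~Liu, \emph{Simple and sharp generalization bounds via lifting}, preprint (2025).

\bibitem[Pas19]{Pas19} L.~Pasquazzi, \emph{Weak convergence theory for Poisson sampling designs}, arXiv:1902.09169 (2019).

\bibitem[Pop26]{Pop26} I.~Popov, \emph{Comment on ``Complex Sampling Designs: Uniform Limit Theorems and Applications''}, arXiv:2612.07735 (2026).

\bibitem[RZ16]{RZ16} D.~Russo and J.~Zou, \emph{Controlling bias in adaptive data analysis using information theory}, Proceedings of AISTATS (2016).

\bibitem[Tal87]{Tal87} M.~Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. \textbf{159} (1987), 99--149.

\bibitem[vdVW96]{vdVW96} A.~W. van der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, New York, 1996.

\bibitem[YB99]{YB99} Y.~Yang and A.~Barron, \emph{Information-theoretic determination of minimax rates of convergence}, Ann. Statist. \textbf{27} (1999), 1564--1599.

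\bibitem[Zad26]{Zad26} I.~Zadik, \emph{A Bayesian proof and interpretation of Talagrand's majorizing measure theorem}, preprint (2026).

\end{thebibliography}

\end{document}
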